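\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\em Step #1.}}
\newcommand{\pstep}[1]{\par\smallskip\noindent{\em Proof of Step #1.}}

\title{On synchronization by noise and mixing for nonlinear wave equations with variable friction, uniformly in the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

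\begin{document}
\maketitle

\begin{abstract}
We prove unique ergodicity and exponential mixing, at a rate independent of the mass, for stochastic wave equations with state-dependent friction and a Lipschitz, possibly multistable, nonlinearity. For small mass it is enough that one Brownian motion acts, with a nonnegative profile, on an arbitrarily small region. In that case solutions driven by the same noise converge to each other exponentially fast. For masses of order one, and for multiplicative noise, finitely many forced modes are enough for mixing. In both cases the Smoluchowski-Kramers approximation holds uniformly in time, with an error of order $\sqrt\mu$.
\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of the stochastic wave equation
\begin{equation}\label{wave}
\begin{cases}
\mu\,\partial_t^2u_\mu=\Delta u_\mu-\gamma(u_\mu)\,\partial_tu_\mu+f(x,u_\mu)+\sigma(u_\mu)\,\partial_tW,\\[2pt]
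u_\mu(0)=u_0,\qquad \partial_tu_\mu(0)=v_0,\qquad u_\mu|_{\partial\cO}=0,
\end{cases}
\end{equation}
where $\cO\subset\R^d$ is a smooth bounded domain, $d\geq1$ and $0<\mu\leq1$. The friction $\gamma$ lies between two positive constants, $f$ is Lipschitz continuous, and $W$ is a cylindrical Wiener process.

The equation describes an elastic medium of density $\mu$, whose resistance to motion varies with the displacement. An example is the sine-Gordon equation with the phase-dependent conductance used for Josephson junctions (see \cite{BP}),
\begin{equation}\label{jj}
\mu\,\partial_t^2u+(1+\epsilon\cos u)\,\partial_tu=\Delta u-J\sin u+J_0+h(x)\,\dot\beta(t),\qquad |\epsilon|<1,
\end{equation}
where $\beta$ is a real Brownian motion. As $\mu\downarrow0$, the solution of \eqref{wave} converges on bounded time intervals to the solution of
\begin{equation}\label{heat}
\partial_t\,g(u)=\Delta u+f(x,u)+\sigma(u)\,\partial_tW,\qquad u(0)=u_0,\qquad u|_{\partial\cO}=0,
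\end{equation}
with $g'=\gamma$. This is the Smoluchowski-Kramers approximation. It was proved in \cite{CF} for constant friction (see \cite{BL} for rates), and in \cite{CXi} and \cite{CX1} for variable friction. In finite dimension we refer to \cite{HMVW}, and to \cite{LLX} and \cite{XZ} for estimates at large times.

The ergodic theory of \eqref{wave} has been developed for constant friction. Unique ergodicity of the sine-Gordon equation is proved in \cite{GMR}, exponential mixing for a fixed mass in \cite{Mar}, and mixing at a rate independent of the mass in \cite{N1}. The last two papers allow some superlinear $f$. In all three the noise is additive and acts on sufficiently many modes. For finite-rank forcing on the three-dimensional torus, see \cite{ZH} and the references given there. Damping terms which are monotone functions of the velocity are treated in \cite{N2} and \cite{CCHZ}.

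For variable friction, the closest work is that of Cerrai and Xie \cite{CX2}, which follows \cite{CGH}. They require no non-degeneracy of the noise, but they assume that the Lipschitz constants of $f$ and $\sigma$ are so small that \eqref{heat} is a strict contraction. They construct invariant measures for \eqref{wave} and show that the first marginals converge as $\mu\downarrow0$. They do not obtain uniqueness for \eqref{wave}, nor convergence to equilibrium. To our knowledge, both questions have remained open when $\gamma$ is not constant.

Our aim is to answer them, with no smallness condition on the Lipschitz constants, in two situations.
\begin{enumerate}
\item The noise is additive and its range contains one nonnegative function $h\neq0$. Then, for small $\mu$, any two solutions driven by the same noise approach each other exponentially fast. This covers \eqref{jj} for all $J$ and $J_0$, however small the support of $h$ is. As far as we know, this is new for constant friction as well.
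\item The noise, which may be multiplicative, acts on a sufficiently large finite number of modes. Then \eqref{wave} is exponentially mixing for all $\mu\leq1$.
\end{enumerate}
In both situations the rates do not depend on $\mu$. Moreover, the laws of $u_\mu$ and $u$ stay at a distance $O(\sqrt\mu)$ for all times, and so do the invariant measures.

The starting point is the change of variables $\eta=\mu\,\partial_tu+g(u)$. In \cite{CX1}, following \cite{CXi}, it is used to study controlled versions of \eqref{wave} and \eqref{heat} on a bounded time interval, and to prove a large deviation principle. (A related estimate in a weak norm was used for deterministic attractors in \cite{PZ}.) In these variables, the difference of two solutions solves a linear system with bounded coefficients, in which $\gamma'$ does not appear. We show that this system is dissipative up to finitely many modes, uniformly for $0\leq\mu\leq1$.

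In the second situation we damp the remaining modes by a feedback control, and we apply the generalized coupling method of \cite{HMS} and \cite{BKS}. In the first one, such a control is not available. For parabolic equations, it is known from \cite{FGS} and \cite{BS} that the comparison principle yields synchronization, and in \cite{BS} it yields exponential mixing with one-dimensional noise. The wave equation has no comparison principle. We therefore prove a Lipschitz form of synchronization for \eqref{heat}, which is strong enough to survive the singular perturbation. It comes from the fact that one solution of \eqref{heat} can be pushed above another by a control whose size is proportional to their initial distance in $H^{-1}$. The uniform dissipation estimate then carries the contraction from $\mu=0$ to small $\mu>0$. The observability inequality behind this control is proved in Appendix \ref{app}.

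\section{Notations and assumptions}

The set $\cO$ is open, bounded, connected and smooth. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the scalar product and the norm of $H=L^2(\cO)$. The operator $A=-\Delta$, with Dirichlet conditions, has orthonormal eigenfunctions $e_j$ and eigenvalues $0<\alpha_1\leq\alpha_2\leq\cdots$. The projection onto the span of $e_1,\dots,e_n$ is $\Pi_n$. For $s\in\R$, the space $H^s$ has the norm $\|u\|_s=\|A^{s/2}u\|$, and we set
\[\cH=H\times H^{-1},\qquad \cH_1=H^1\times H.\]
Inequalities in $H^{-1}$ are meant in the sense of distributions. The letters $c$ and $\omega$ denote positive constants which may change from line to line. Unless otherwise stated, they do not depend on $\mu$, on time, or on the initial data.

\subsection{The stochastic term}

The process $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, possibly finite dimensional, defined on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. We denote by $\mathcal L_2$ the space of Hilbert-Schmidt operators from $U$ to $H$, and we fix a constant $L>0$.

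\begin{Hypothesis}\label{H1}
The map $\sigma:H\to\mathcal L_2$ is bounded and $L$-Lipschitz.
\end{Hypothesis}

\subsection{The coefficients $\gamma$ and $f$}

\begin{Hypothesis}\label{H2}
The function $\gamma:\R\to\R$ is continuous, and $0<\gamma_0\leq\gamma\leq\gamma_1$.
\end{Hypothesis}

\begin{Hypothesis}\label{H3}
The function $f:\cO\times\R\to\R$ is measurable, $f(\cdot,0)$ is bounded, and each $f(x,\cdot)$ is $L$-Lipschitz. There is $\lambda_f\in[0,\alpha_1)$ such that
\[r\,f(x,r)\leq\lambda_f\,r^2+c,\qquad x\in\cO,\quad r\in\R.\]
\end{Hypothesis}

We put
\[g(r)=\int_0^r\gamma(s)\,ds,\qquad \mathfrak f(x,r)=\int_0^rf(x,s)\,ds,\qquad F(u)=f(\cdot,u(\cdot)).\]
After increasing $\lambda_f$ slightly, we also have $2\,\mathfrak f(x,r)\leq\lambda_fr^2+c$. Hypotheses \ref{H1}, \ref{H2} and \ref{H3} are in force in the whole paper, and so is the notation
\begin{equation}\label{const}
\kappa=\frac{\gamma_0}4,\qquad \lambda=\frac{L^2}\kappa,\qquad K=\frac{(\lambda+L+\kappa\gamma_1)^2}\kappa.
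\end{equation}

\subsection{The non-degeneracy of the noise}

We will assume one of the following two conditions.

\begin{Hypothesis}\label{H4}
The map $\sigma$ is constant, and there is a unit vector $\bar k\in U$ such that $h:=\sigma\bar k$ is nonnegative and not zero. Moreover, $f(x,\cdot)\in C^1(\R)$ for every $x\in\cO$.
\end{Hypothesis}

\begin{Hypothesis}\label{H5}
There is a bounded linear operator $B:H\to U$ such that
\[\ip{\sigma(u)B\chi}{\chi}\geq\|\chi\|^2-\frac\kappa K\,\|\chi\|_1^2,\qquad u\in H,\quad\chi\in H^1.\]
\end{Hypothesis}

\begin{Remark}
\begin{enumerate}
\item Every bounded Lipschitz $f$ satisfies Hypothesis \ref{H3}, for a suitable $L$. Thus the equation without noise may have several equilibria, and uniqueness fails without some condition on $\sigma$.
\item Let $[\sigma(u)k](x)=s(x,u(x))\,(Qk)(x)$. Here $0<s_0\leq s\leq s_1$, the function $s(x,\cdot)$ is Lipschitz uniformly in $x$, and $\sum_i\|Qk_i\|_{L^\infty}^2<\infty$ for an orthonormal basis $(k_i)$ of $U$. Suppose that the range of $Q$ contains $e_1,\dots,e_n$, and choose $B$ with $QB=2s_0^{-1}\Pi_n$. By Young's inequality,
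\[2\ip{s\,\Pi_n\chi}\chi\geq s_0\|\chi\|^2-s_1\|\chi-\Pi_n\chi\|^2.\]
Hence Hypothesis \ref{H5} holds as soon as $\alpha_{n+1}\geq Ks_1/(\kappa s_0)$.
\end{enumerate}
\end{Remark}

\section{The problem and the method}

With $\eta=\mu\,\partial_tu+g(u)$, equation \eqref{wave} becomes the following system for $z=(u,\eta)$:
\begin{equation}\label{sys}
\mu\,\partial_tu=\eta-g(u),\qquad d\eta=\big(-Au+F(u)\big)\,dt+\sigma(u)\,dW.
\end{equation}
For $\mu=0$ this is equation \eqref{heat}. In that case we identify $z$ with $\eta=g(u)$. We write $\rho^y(t)$ for the solution $\eta(t)$ starting from $y$, and we set $u^y=g^{-1}(\rho^y)$.

The phase space is $X_\mu=\cH_1$ if $\mu>0$, and $X_0=H$. We measure distances in the weaker norm
\[|z|_\mu^2=\|\eta\|_{-1}^2+\mu\|u\|^2,\]
and we use the weights
\[V_\mu(z)=1+\|\eta\|^2+\|u\|^2+\mu\|u\|_1^2\quad(\mu>0),\qquad V_0(\eta)=1+\|\eta\|^2.\]
Note that $|z|_\mu^2\leq c\,V_\mu(z)$. The solutions starting from $z$ and $z'$, driven by the same $W$, are denoted by $z(t)$ and $z'(t)$, and $P_t^\mu$ is the transition semigroup. For $\Phi:X_\mu\to\R$, we let $[\Phi]_\mu$ be the Lipschitz constant with respect to $|\cdot|_\mu$, and $\|\Phi\|_{(\mu)}=\sup|\Phi|+[\Phi]_\mu$.

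\begin{Theorem}\label{sync}
Assume Hypothesis \ref{H4}. There are $\mu_0\in(0,1]$ and $c,\omega,m>0$ such that, for all $\mu\in[0,\mu_0]$, $z,z'\in X_\mu$ and $t\geq0$,
\[\E\,|z(t)-z'(t)|_\mu\leq c\,e^{-\omega t}\,|z-z'|_\mu\,\big(V_\mu(z)+V_\mu(z')\big)^m.\]
Moreover, $e^{\omega t/2}|z(t)-z'(t)|_\mu\to0$ almost surely, as $t\to\infty$.
\end{Theorem}

In what follows, $I=[0,\mu_0]$ under Hypothesis \ref{H4}, and $I=[0,1]$ under Hypothesis \ref{H5}.

\begin{Theorem}\label{mix}
Assume Hypothesis \ref{H4} or Hypothesis \ref{H5}. For every $\mu\in I$, the semigroup $P_t^\mu$ has exactly one invariant probability measure $\nu_\mu$ on $X_\mu$. There are $c,\omega,m>0$, independent of $\mu\in I$, such that
\[\Big|P_t^\mu\Phi(z)-\int\Phi\,d\nu_\mu\Big|\leq c\,e^{-\omega t}\,\|\Phi\|_{(\mu)}\,V_\mu(z)^m,\qquad z\in X_\mu,\quad t\geq0.\]
\end{Theorem}

\begin{Theorem}\label{SK}
Assume Hypothesis \ref{H4} or Hypothesis \ref{H5}. Fix $(u_0,v_0)\in\cH_1$, and let $u_\mu$ and $u$ solve \eqref{wave} and \eqref{heat}. There is $C=C(u_0,v_0)$ such that, for all $\mu\in(0,1]$ and all $1$-Lipschitz maps $\Psi:L^2(0,1;H)\to[-1,1]$,
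\begin{equation}\label{weakSK}
\sup_{t\geq0}\big|\E\,\Psi(u_\mu(t+\cdot))-\E\,\Psi(u(t+\cdot))\big|\leq C\sqrt\mu.
\end{equation}
Under Hypothesis \ref{H4} we also have
\begin{equation}\label{strongSK}
\sup_{t\geq0}\,\E\,\|u_\mu-u\|_{L^2(t,t+1;H)}\leq C\sqrt\mu.
\end{equation}
Under either hypothesis, for $\mu\in I$ and every $1$-Lipschitz map $\phi:H\to[-1,1]$,
\begin{equation}\label{statSK}
\Big|\int\phi(u)\,d\nu_\mu-\int\phi(u)\,d\nu_0\Big|\leq c\sqrt\mu.
\end{equation}
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item For fixed $\mu>0$, the quantity $|z-z'|_\mu$ is comparable to the distance in $H\times H^{-1}$ between the corresponding pairs $(u,\partial_tu)$. If $\gamma$ is constant, the decay in Theorem \ref{sync} passes to the energy norm, with constants depending on $\mu$. Indeed, $u-u'$ then solves a linear damped wave equation with the source $F(u)-F(u')$.
\item The restriction $\mu\leq1$ is a normalization. Any bounded range of masses is reduced to it by rescaling time.
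\item The threshold $\mu_0$ comes from a compactness argument and is not explicit. We do not know whether one Brownian motion gives uniqueness for every mass. Superlinear $f$ are not covered.
\end{enumerate}
\end{Remark}

Theorems \ref{mix} and \ref{SK} will be derived from the following condition.
\begin{enumerate}
\item[(C)] There are $c,\omega>0$ and $m\geq1$ such that, for all $\mu\in I$, $z,z'\in X_\mu$ and $t\geq0$,
\[|P_t^\mu\Phi(z)-P_t^\mu\Phi(z')|\leq c\,e^{-\omega t}\,\|\Phi\|_{(\mu)}\,|z-z'|_\mu\,\big(V_\mu(z)+V_\mu(z')\big)^m.\]
\end{enumerate}
Under Hypothesis \ref{H4}, condition (C) follows from Theorem \ref{sync}, which is proved in Sections \ref{seclimit} and \ref{secsync}. Under Hypothesis \ref{H5}, it is proved in Section \ref{secmix}.

\section{Well-posedness and a-priori bounds}

We call a pair $(a,b)$ of measurable functions of $(t,x)$ {\em admissible} if $\gamma_0\leq a\leq\gamma_1$ and $|b|\leq L$. Given two functions $u$ and $u'$, and $w=u-u'$, we have
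\begin{equation}\label{ab}
g(u)-g(u')=a\,w,\qquad F(u)-F(u')=b\,w
\end{equation}
for an admissible pair. Under Hypothesis \ref{H4} we always take
\[a=\int_0^1\gamma(u'+\tau w)\,d\tau,\qquad b=\int_0^1\partial_rf(\cdot,u'+\tau w)\,d\tau,\]
and we call this the pair {\em associated with} $(u,u')$. On bounded time intervals, it depends continuously on $(u,u')$ for the convergence in measure.

Differences of solutions of \eqref{sys}, possibly with an added force, solve a system of the form
\begin{equation}\label{lin}
\mu\,\partial_tw=\zeta-aw,\qquad d\zeta=(-Aw+bw+k)\,dt+G\,dW,\qquad \|G\|_{\mathcal L_2}\leq L\|w\|.
\end{equation}
Here all processes are progressively measurable. On each $[0,T]$, the paths of $w$ and $k$ are in $L^2(0,T;H)$, those of $\zeta$ are in $C([0,T];H^{-1})$, and those of $\mu w$ are in $C([0,T];H)$.

On $H^{-1}$ we use the equivalent norm $\|\xi\|_*=\|(A+\lambda)^{-1/2}\xi\|$, and we define
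\begin{equation}\label{defE}
\xi=\zeta-\kappa\mu w,\qquad \chi=(A+\lambda)^{-1}\xi,\qquad \cE=\|\xi\|_*^2+\mu\|w\|^2.
\end{equation}
For $\mu\in[0,1]$ we have
\begin{equation}\label{equiv}
c^{-1}|(w,\zeta)|_\mu^2\leq\cE\leq c\,|(w,\zeta)|_\mu^2,\qquad \|\chi\|_1^2\leq\cE.
\end{equation}

\begin{Lemma}\label{key}
For every $\mu\in[0,1]$ and every admissible pair, the solutions of \eqref{lin} satisfy
\[d\cE\leq\big(-2\kappa\,\cE-2\kappa\|w\|^2+K\|\chi\|^2+2\ip k\chi\big)\,dt+2\ip\chi{G\,dW}.\]
\end{Lemma}

\begin{proof}
Set $q=\lambda+b+\kappa(a-\kappa\mu)$. Then
\[\mu\,\partial_tw=\xi-(a-\kappa\mu)w,\qquad d\xi=\big(-(A+\lambda)w-\kappa\xi+qw+k\big)\,dt+G\,dW.\]
We apply It\^o's formula to $\|\Pi_n\xi\|_*^2+\mu\|\Pi_nw\|^2$. The terms $\pm2\ip{\Pi_nw}{\Pi_n\xi}$ cancel; if $\mu=0$, we use $\xi=aw$ instead. Letting $n\to\infty$, we find that $\cE$ has the stated martingale part and the drift
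\[-2\kappa\|\xi\|_*^2-2\ip{(a-\kappa\mu)w}w+2\ip{qw+k}\chi+\|(A+\lambda)^{-1/2}G\|_{\mathcal L_2}^2.\]
By \eqref{const}, we have $a-\kappa\mu\geq3\kappa$ and $2\ip{qw}\chi\leq\kappa\|w\|^2+K\|\chi\|^2$. The last term is at most $\kappa\|w\|^2$. Since $\mu\leq1$, the lemma follows.
\end{proof}

The next result is proved in \cite{CXi}, \cite{CX1} and \cite{CX2} under slightly different assumptions. We give the argument in our setting.

\begin{Proposition}
If $\mu>0$ and $z\in\cH$, system \eqref{sys} has a unique solution in $L^2(\Omega;C([0,T];\cH))$. If $z\in\cH_1$, this solution is in $L^2(\Omega;C([0,T];\cH_1))$, and $u$ solves \eqref{wave}. If $\mu=0$ and $y\in H^{-1}$, there is a unique solution $\rho^y\in L^2(\Omega;C([0,T];H^{-1})\cap L^2(0,T;H))$. In both cases the solutions are Markov processes.
\end{Proposition}

\begin{proof}
For $\mu>0$, the linear system $\mu\,\partial_tu=\eta$, $\partial_t\eta=-Au$ generates a group which is unitary, for equivalent norms, on $\cH$ and on $\cH_1$. The remaining coefficients are Lipschitz on $\cH$ and have linear growth on $\cH_1$. So the Picard iterates converge in $L^2(\Omega;C([0,T];\cH))$, and they are bounded in $L^2(\Omega;C([0,T];\cH_1))$ if $z\in\cH_1$. The mild formula then shows that the limit is continuous in $\cH_1$. In particular $u\in C^1([0,T];H)$ and $\partial_tg(u)=\gamma(u)\partial_tu$, which gives \eqref{wave}.

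For $\mu=0$ we use the variational theory of \cite{KR} in the triple $H\subset H^{-1}\subset H^{-2}$, with pivot norm $\|\cdot\|_*$. The drift is Lipschitz from $H$ to $H^{-2}$. The bound on the drift in the proof of Lemma \ref{key} is the monotonicity condition. Coercivity follows from the same bound, by taking one of the two arguments equal to zero.
\end{proof}

We fix once and for all an integer $N\geq 1$ with $\kappa\,\alpha_{N+1}\geq K$.

\begin{Corollary}
Let $\mu\in[0,1]$, and let $(w,\zeta)=z(\cdot)-z'(\cdot)$, with initial data in $\cH$ (in $H^{-1}$, if $\mu=0$). Then
\begin{equation}\label{lip}
\E\,|z(t)-z'(t)|_\mu^2+\E\int_0^t\|w\|^2ds\leq c\,e^{ct}\,|z-z'|_\mu^2.
\end{equation}
If $\sigma$ is constant, \eqref{lip} holds almost surely without the expectations, and
\begin{equation}\label{slave}
|z(t)-z'(t)|_\mu\leq c\,e^{-\kappa t/2}|z-z'|_\mu+c\int_0^te^{-\kappa(t-s)/2}\big(\|\Pi_N\zeta(s)\|+\mu\|w(s)\|\big)\,ds.
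\end{equation}
\end{Corollary}

\begin{proof}
We apply Lemma \ref{key} with $k=0$ and $G=\sigma(u)-\sigma(u')$. Gronwall's lemma and \eqref{equiv} give \eqref{lip}. By the choice of $N$,
\[K\|\chi\|^2\leq\kappa\|\chi\|_1^2+K\|\Pi_N\chi\|^2\leq\kappa\,\cE+c\,\cE^{1/2}\|\Pi_N\xi\|.\]
If $G=0$, we get $\cE'\leq-\kappa\,\cE+c\,\cE^{1/2}\|\Pi_N\xi\|$, and \eqref{slave} follows.
\end{proof}

\begin{Lemma}\label{bounds}
There is $\omega_0>0$ such that, for all $m\geq1$, $\mu\in[0,1]$ and $z\in X_\mu$,
\begin{equation}\label{lyap}
\E\,V_\mu(z(t))^m\leq c_m\big(e^{-\omega_0mt}\,V_\mu(z)^m+1\big),\qquad t\geq0.
\end{equation}
Moreover, let $\mu\in(0,1]$, let $(u_\mu,\eta_\mu)$ be the solution starting from $z\in\cH_1$, and let $y\in H^{-1}$. Then
\begin{equation}\label{finite}
\sup_{t\leq T}\E\,\|\eta_\mu(t)-\rho^y(t)\|_{-1}^2+\E\int_0^T\|u_\mu-u^y\|^2dt\leq c_T\big(\|\eta_\mu(0)-y\|_{-1}^2+\mu V_\mu(z)\big).
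\end{equation}
\end{Lemma}

\begin{proof}
{\em Step 1.} For $\mu>0$, estimate \eqref{lyap} holds, and $v=\partial_tu_\mu$ satisfies
\begin{equation}\label{vel}
\mu\,\E\int_0^T\|v\|^2dt\leq c_T\,V_\mu(z).
\end{equation}
\pstep1 We write $u=u_\mu$, we let $\Gamma(r)=\int_0^rs\gamma(s)\,ds$, and we define
\[\Lambda=\bar c+\mu^2\|v\|^2+\mu\|u\|_1^2-2\mu\int_\cO\mathfrak f(x,u)\,dx+\gamma_0\mu\ip uv+\gamma_0\int_\cO\Gamma(u)\,dx.\]
We have $\gamma_0r^2\leq2\Gamma(r)\leq\gamma_1r^2$ and $\lambda_f<\alpha_1$. Hence $c^{-1}V_\mu\leq\Lambda\leq c\,V_\mu$, if the constant $\bar c$ is large. It\^o's formula, justified by projection as in Lemma \ref{key}, gives
\begin{align*}
d\Lambda={}&\big(-2\mu\ip{\gamma(u)v}v+\gamma_0\mu\|v\|^2-\gamma_0\|u\|_1^2+\gamma_0\ip{F(u)}u+\|\sigma(u)\|_{\mathcal L_2}^2\big)\,dt\\
&+\ip{2\mu v+\gamma_0u}{\sigma(u)\,dW}.
\end{align*}
The drift is at most $c-\gamma_0\mu\|v\|^2-\gamma_0(1-\lambda_f/\alpha_1)\|u\|_1^2$, which proves \eqref{vel}. This quantity is in turn at most $c-2\omega_0\Lambda$, for some $\omega_0>0$. The quadratic variation has a density bounded by $c\Lambda$. So the drift of $\Lambda^m$ is at most $c_m-\omega_0m\Lambda^m$, and \eqref{lyap} follows by localization.

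\step2 Estimate \eqref{finite} holds.
\pstep2 Set $w=u_\mu-u^y$ and $\zeta=\eta_\mu-\rho^y$. The second equation in \eqref{lin} holds with $k=0$, and $\zeta=aw+\mu v$. The drift of $\|\zeta\|_*^2$ is therefore bounded by
\[-2\ip w{aw+\mu v}+c\,\|w\|\,\|\zeta\|_*+\kappa\|w\|^2\leq-\gamma_0\|w\|^2+c\,\|\zeta\|_*^2+c\,\mu^2\|v\|^2.\]
We conclude by Gronwall's lemma and \eqref{vel}.

\step3 Estimate \eqref{lyap} holds for $\mu=0$.
\pstep3 For $y\in H^1$, take $z=(g^{-1}(y),y)\in\cH_1$. Then $\limsup_{\mu\to0}V_\mu(z)\leq c\,V_0(y)$, and $\eta_\mu(t)\to\rho^y(t)$ in $L^2(\Omega;H^{-1})$ by \eqref{finite}. The function $V_0$, extended by $+\infty$, is lower semicontinuous on $H^{-1}$. So Step 1 and Fatou's lemma give the bound. For $y\in H$, we approximate $y$ by $\Pi_ny$ and use \eqref{lip}.
\end{proof}

In particular, there are $T_0\geq1$ and $C_0>0$ such that
\begin{equation}\label{drift}
P_T^\mu V_\mu\leq\tfrac14V_\mu+C_0,\qquad T\geq T_0,\quad\mu\in[0,1].
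\end{equation}

\section{The limit problem with a one-dimensional control}\label{seclimit}

In this section we assume Hypothesis \ref{H4}. We begin with the deterministic problem
\begin{equation}\label{lin0}
\partial_t\zeta=-Aw+bw+k,\qquad \zeta=aw,\qquad\zeta(0)=\zeta_0\in H^{-1},
\end{equation}
where $(a,b)$ is admissible and $k\in L^2(0,T;H)$. By the variational theory used above, it has a unique solution with $w\in L^2(0,T;H)$, and $\zeta\in C([0,T];H^{-1})$.

\begin{Lemma}\label{stab}
Let $\mu_n\in[0,1]$ tend to zero, and let the admissible pairs $(a_n,b_n)$ converge to $(a,b)$ in measure on $(0,T)\times\cO$. Let $(w_n,\zeta_n)$ solve \eqref{lin} with the data $\mu_n,a_n,b_n,k$ and $G=0$. Assume that $|(w_n,\zeta_n)(0)|_{\mu_n}$ is bounded and that $\zeta_n(0)\rightharpoonup\zeta_0$ in $H^{-1}$. Then $\zeta_n$ converges in $C([0,T];H^{-2})$ to the solution of \eqref{lin0}.
\end{Lemma}

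\begin{proof}
By Lemma \ref{key}, the sequence $\zeta_n$ is bounded in $C([0,T];H^{-1})$, and $w_n$ is bounded in $L^2(0,T;H)$. Hence $\partial_t\zeta_n$ is bounded in $L^2(0,T;H^{-2})$. Along a subsequence, $\zeta_n\to\zeta$ in $C([0,T];H^{-2})$ and $w_n\rightharpoonup w$ in $L^2(0,T;H)$. The coefficients are bounded and converge in measure, so $a_nw_n\rightharpoonup aw$ and $b_nw_n\rightharpoonup bw$. Also, $\mu_n\partial_tw_n\to0$ as a distribution. Thus the limit solves \eqref{lin0}, and by uniqueness the whole sequence converges.
\end{proof}

For $\theta\in\R$, let $\rho^{y,\theta}$ be the solution of \eqref{sys} with $\mu=0$, initial datum $y$, and the added force $\theta\,h\,\mathbf 1_{[0,1]}(t)$. By the Cameron-Martin formula, for $t\geq1$,
\begin{equation}\label{CM}
\E\,\Phi(\rho^{y,\theta}(t))=\E\big[Z_\theta\,\Phi(\rho^y(t))\big],\qquad Z_\theta=\exp\big(\theta\beta(1)-\theta^2/2\big),
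\end{equation}
where $\beta=\ip W{\bar k}_U$.

\begin{Lemma}\label{over}
There is a deterministic $K_h>0$ with the following property. Let $y,y'\in H^{-1}$ and $\theta\geq\theta'$. Then $\rho^{y,\theta}(t)\geq\rho^{y',\theta'}(t)$ almost surely, in each of the following cases:
\begin{enumerate}
\item $y\geq y'$ and $t\geq0$;
\item $\theta-\theta'\geq K_h\|y-y'\|_{-1}$ and $t\geq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since the noise is additive, almost every path of $\zeta=\rho^{y,\theta}-\rho^{y',\theta'}$ solves \eqref{lin0} for some admissible pair, with $\zeta_0=y-y'$ and $k=(\theta-\theta')h\mathbf 1_{[0,1]}$. We show that $\zeta(t)\geq0$ for every admissible pair. By mollification and Lemma \ref{stab}, we may assume that $a$ and $b$ are smooth on $[0,t]\times\overline\cO$.

Given $0\leq\bar\psi\in C_0^\infty(\cO)$, let $\psi$ solve the backward problem
\[a\,\partial_s\psi+\Delta\psi+b\psi=0,\qquad\psi(t)=\bar\psi,\qquad\psi|_{\partial\cO}=0.\]
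The function $\psi$ is smooth up to the boundary and nonnegative, and
\[\ip{\zeta(t)}{\bar\psi}=\ip{y-y'}{\psi(0)}+(\theta-\theta')\int_0^{1\wedge t}\ip h{\psi(s)}\,ds.\]
In the first case both terms on the right are nonnegative. In the second case, we apply Lemma \ref{obs} to $\psi(1-\cdot)$ and get $\|\psi(0)\|_1\leq K_h\int_0^1\ip h{\psi(s)}\,ds$. So the sum is again nonnegative.
\end{proof}

\begin{Proposition}\label{para}
For all $y\in H$ and $y'\in H^{-1}$ with $\|y-y'\|_{-1}\leq1$,
\begin{equation}\label{paraloc}
\E\,\|\rho^y(t)-\rho^{y'}(t)\|_{-1}\leq c\,e^{-\omega t}\,\|y-y'\|_{-1}\,V_0(y),\qquad t\geq0.
\end{equation}
For arbitrary $y,y'\in H$, the same bound holds with $V_0(y)+V_0(y')$ in place of $V_0(y)$.
\end{Proposition}

\begin{proof}
We write $P_t$ and $V$ for $P_t^0$ and $V_0$, and we let $\ell(y)=\int_\cO y\,dx$.

\step1 For $y,y'\in H$ and $t\geq0$,
\begin{equation}\label{mono}
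|P_t\ell(y)-P_t\ell(y')|\leq c\,e^{-\omega t}\big(V(y)+V(y')\big).
\end{equation}
\pstep1 We follow the proof of Harris' theorem in \cite{HM}, restricted to monotone functions (compare \cite{BS}). Let $\varepsilon>0$, to be chosen below. For a Borel function $\Phi:H\to\R$, set
\[\mathcal N(\Phi)=\sup_{y,y'\in H}\frac{\Phi(y')-\Phi(y)}{2+\varepsilon V(y)+\varepsilon V(y')}.\]
Let $\Phi$ be nondecreasing for the pointwise order, with $\mathcal N(\Phi)\leq1$. Then $\sup(\Phi-1-\varepsilon V)\leq\inf(\Phi+1+\varepsilon V)$. After adding a constant to $\Phi$, we thus have $|\Phi|\leq1+\varepsilon V$. Take $T=T_0$ and $S=V(y)+V(y')$.

If $S\geq8C_0$, then \eqref{drift} gives
\[P_T\Phi(y')-P_T\Phi(y)\leq2+\frac{\varepsilon S}2\leq\frac{2+4\varepsilon C_0}{2+8\varepsilon C_0}\,(2+\varepsilon S).\]
If $S<8C_0$, then $K_h\|y-y'\|_{-1}\leq\theta$, for a constant $\theta$ independent of $y$, $y'$ and $\varepsilon$. By Lemma \ref{over}, we have $\rho^{y'}(T)\leq\rho^{y,\theta}(T)$. Hence \eqref{CM}, the Cauchy-Schwarz inequality and \eqref{lyap} give
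\[P_T\Phi(y')-P_T\Phi(y)\leq\E\big[(Z_\theta-1)\,\Phi(\rho^y(T))\big]\leq\E|Z_\theta-1|+c\,\varepsilon.\]
Since $\E|Z_\theta-1|=2\,\E(1-Z_\theta)^+<2$, we can fix $\varepsilon$ so that the right-hand side is less than $2$.

So there is $\vartheta<1$ such that $\mathcal N(P_T\Phi)\leq\vartheta\,\mathcal N(\Phi)$ for all nondecreasing $\Phi$. By the first case of Lemma \ref{over}, the semigroup preserves monotonicity. By \eqref{lyap}, $\mathcal N(P_s\ell)\leq c$ for $s\leq T$. Iterating, we get \eqref{mono}.

\step2 Let $y\in H$, $y'\in H^{-1}$ and $\delta=\|y-y'\|_{-1}\leq1$. Then
\begin{equation}\label{L1}
\E\,\|\rho^y(t)-\rho^{y'}(t)\|_{L^1}\leq c\,\delta\,e^{-\omega t}\,V(y),\qquad t\geq1.
\end{equation}
\pstep2 Take $\theta=K_h\delta$. By Lemma \ref{over}, both $\rho^y(t)$ and $\rho^{y'}(t)$ lie between $\rho^{y,-\theta}(t)$ and $\rho^{y,\theta}(t)$. The latter belong to $H$, by \eqref{CM} and \eqref{lyap}. So the left-hand side of \eqref{L1} is at most
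\[\E\,\ell(\rho^{y,\theta}(t))-\E\,\ell(\rho^{y,-\theta}(t))=\E\Big[(Z_\theta-Z_{-\theta})\big(P_{t-1}\ell(\rho^y(1))-P_{t-1}\ell(0)\big)\Big].\]
Here we have used \eqref{CM}, the Markov property at time $1$, and $\E Z_{\pm\theta}=1$. Now
\[\E(Z_\theta-Z_{-\theta})^2=4\sinh(\theta^2)\leq c\,\delta^2.\]
Thus \eqref{L1} follows from the Cauchy-Schwarz inequality, \eqref{mono} and \eqref{lyap}.

\medskip
To conclude, we take expectations in \eqref{slave}, with $\mu=0$. For $s\leq1$ we use \eqref{lip}. For $s\geq1$ we use \eqref{L1} and the bound $\|\Pi_N\zeta\|\leq c\,\|\zeta\|_{L^1}$, which holds because the eigenfunctions are bounded. This proves \eqref{paraloc}. For arbitrary $y,y'\in H$, we divide the segment joining them into pieces of length at most $1$ in $H^{-1}$, and we use the convexity of $V$.
\end{proof}

\section{Proof of Theorem \ref{sync}}\label{secsync}

For $\mu=0$, the estimate is Proposition \ref{para}. For $\mu>0$, $T>0$ and $z\neq z'$ in $\cH_1$, we define the random variable
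\[r_{\mu,T}(z,z')=\frac{|z(T)-z'(T)|_\mu}{|z-z'|_\mu}.\]
By the pathwise form of \eqref{lip}, there is $c_*>0$ such that, almost surely,
\begin{equation}\label{rough}
r_{\mu,T}(z,z')\leq D_T:=c_*\,e^{c_*T}.
\end{equation}

\step1 There are $\bar c,\bar\omega>0$ such that, for all $T>0$ and $R>2$,
\[\limsup_{\mu\downarrow0}\ \sup\big\{\E\,r_{\mu,T}(z,z'):\ z\neq z',\ V_\mu(z)+V_\mu(z')\leq R\big\}\leq\bar c\,R\,e^{-\bar\omega T}.\]
\pstep1 Choose $\mu_n\downarrow0$ and data $z_n,z_n'$ along which the upper limit is attained. Let $(u_n,\eta_n)$ and $(u_n',\eta_n')$ be the corresponding solutions, and set
\[\delta_n=|z_n-z_n'|_{\mu_n},\qquad (w_n,\zeta_n)=\delta_n^{-1}(u_n-u_n',\ \eta_n-\eta_n').\]
The embedding $H\subset H^{-1}$ is compact. Passing to a subsequence, we may assume that $\delta_n\to\delta\geq0$ and that, in $H^{-1}$,
\[\eta_n(0)\to y,\qquad\eta_n'(0)\to y',\qquad\zeta_n(0)\rightharpoonup\zeta_0.\]
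These limits are deterministic, $V_0(y)+V_0(y')\leq R$, and $\|\zeta_0\|_{-1}\leq1$.

By \eqref{finite}, along a further subsequence, $u_n\to u^y$ and $u_n'\to u^{y'}$ in $L^2(0,T;H)$ almost surely. Hence Lemma \ref{stab} applies to almost every path. It shows that $\zeta_n\to\zeta$ in $C([0,T];H^{-2})$, where $\zeta$ solves \eqref{lin0} with $k=0$ and with the pair associated with $(u^y,u^{y'})$. We claim that
\begin{equation}\label{tangent}
\E\,\|\zeta(s)\|_{-1}\leq c\,R\,e^{-\omega s},\qquad s\leq T,
\end{equation}
with constants independent of $T$ and $R$.

If $y\neq y'$, then $\delta\geq\|y-y'\|_{-1}>0$ and $\zeta_0=(y-y')/\delta$. By uniqueness, $\zeta=(\rho^y-\rho^{y'})/\delta$, and \eqref{tangent} follows from Proposition \ref{para}.

If $y=y'$, let $y_j=y+\zeta_0/j$. By \eqref{lip}, $u^{y_j}\to u^y$ in $L^2(0,T;H)$ almost surely. So Lemma \ref{stab}, now with zero masses, shows that $j(\rho^{y_j}-\rho^y)\to\zeta$ in $C([0,T];H^{-2})$. Then \eqref{tangent} follows from \eqref{paraloc} and Fatou's lemma.

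We now divide \eqref{slave} by $\delta_n$ and take expectations. By \eqref{rough}, $\|\Pi_N\zeta_n(s)\|\leq c\,D_T$ and $\mu_n\|w_n(s)\|\leq\sqrt{\mu_n}\,D_T$ for $s\leq T$. Dominated convergence and \eqref{tangent} give
\[\lim_{n\to\infty}\E\,r_{\mu_n,T}(z_n,z_n')\leq c\,e^{-\kappa T/2}+c\,R\int_0^Te^{-\kappa(T-s)/2}e^{-\omega s}\,ds\leq\bar c\,R\,e^{-\bar\omega T}.\]

\step2 There are $m\geq1$, $T,M>0$ and $\mu_0\in(0,1]$ such that the function
\[\Theta(z,z')=|z-z'|_\mu\,\big(M+V_\mu(z)^m+V_\mu(z')^m\big)\]
satisfies $\E\,\Theta(z(T),z'(T))\leq\frac12\,\Theta(z,z')$, for all $\mu\in(0,\mu_0]$ and $z,z'\in\cH_1$.
\pstep2 Fix $m>\max\{1,\,c_*/\omega_0,\,2c_*/\bar\omega\}$, and let $c_m$ be the constant in \eqref{lyap}. For $T>0$ put
\[M=8c_mD_T,\qquad R=2\,(4MD_T)^{1/m}.\]
As a function of $T$, the number $R$ is a constant multiple of $e^{2c_*T/m}$. So we can fix $T$ large enough that
\[R>2,\qquad c_mD_T\,e^{-\omega_0mT}\leq\tfrac14,\qquad \bar c\,R\,e^{-\bar\omega T}\leq\tfrac18.\]
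By Step 1, there is $\mu_0$ such that $\E\,r_{\mu,T}(z,z')\leq\frac14$ whenever $\mu\leq\mu_0$ and $V_\mu(z)+V_\mu(z')\leq R$.

Let $z\neq z'$, and write $r=r_{\mu,T}(z,z')$ and $S=V_\mu(z)^m+V_\mu(z')^m$. By \eqref{rough} and \eqref{lyap},
\[\frac{\E\,\Theta(z(T),z'(T))}{|z-z'|_\mu}\leq M\,\E r+c_mD_T\big(e^{-\omega_0mT}S+2\big)\leq M\,\E r+\frac{S+M}4.\]
If $V_\mu(z)+V_\mu(z')\leq R$, then $M\,\E r\leq M/4$. Otherwise $S\geq(R/2)^m=4MD_T$, and so $M\,\E r\leq S/4$. In both cases the right-hand side is at most $(M+S)/2$.

\medskip
By the Markov property of the pair of solutions, $\E\,\Theta(z(nT),z'(nT))\leq2^{-n}\Theta(z,z')$. Between the times $nT$ and $(n+1)T$ we use \eqref{rough}, and we obtain the estimate of Theorem \ref{sync}. The almost sure statement follows from this estimate at integer times, the Borel-Cantelli lemma, and the pathwise form of \eqref{lip}.\qed

\section{Proofs of Theorems \ref{mix} and \ref{SK}}\label{secmix}

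\subsection{Condition (C) under Hypothesis \ref{H5}}

Let $\pi$ and $\pi'$ be probability measures, with relative entropy $\mathsf e=\Ent(\pi|\pi')$. We will use the bounds
\begin{equation}\label{info}
\sup_E|\pi(E)-\pi'(E)|\leq\min\big\{\sqrt{\mathsf e},\ 1-\tfrac12e^{-\mathsf e}\big\},\qquad
|\pi(\Psi)-\pi'(\Psi)|^2\leq2\,\mathsf e\,\big(\pi(\Psi^2)+\pi'(\Psi^2)\big).
\end{equation}
The first is in \cite[Section 2.4]{Tsy}. The second follows from the Cauchy-Schwarz inequality, since the squared Hellinger distance is at most $\mathsf e$.

In the next three steps $\mu\in(0,1]$. We drop the index $\mu$ from $P_t^\mu$ and $V_\mu$, and we write $\delta=|z-z'|_\mu$ and $S=V(z)+V(z')$.

\step1 There is $C_1>0$ such that, for all $z,z'\in\cH_1$, there exists a process $\tilde z$ with
\begin{equation}\label{coupling}
\E\,|z(t)-\tilde z(t)|_\mu^2\leq C_1^2\,e^{-\kappa t}\delta^2,\qquad\Ent\big(\mathcal L(\tilde z(t))\,\big|\,\mathcal L(z'(t))\big)\leq C_1^2\,\delta^2,\qquad t\geq0.
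\end{equation}
\pstep1 Let $\tilde z=(\tilde u,\tilde\eta)$ start from $z'$ and solve the controlled system
\[\mu\,\partial_t\tilde u=\tilde\eta-g(\tilde u),\qquad d\tilde\eta=\big(-A\tilde u+F(\tilde u)\big)\,dt+\sigma(\tilde u)\,(dW+\varphi\,dt),\qquad\varphi=\tfrac K2\,B\chi.\]
Here $\chi$ is defined by \eqref{defE}, with $(w,\zeta)=z(\cdot)-\tilde z$. The coefficients of the system for the pair $(z(\cdot),\tilde z)$ are locally Lipschitz on $\cH\times\cH$ and have linear growth. So $\tilde z$ is well defined for all times.

We apply Lemma \ref{key} with $k=-\sigma(\tilde u)\varphi$. By Hypothesis \ref{H5} and \eqref{equiv},
\[K\|\chi\|^2+2\ip k\chi\leq\kappa\|\chi\|_1^2\leq\kappa\,\cE.\]
Hence $\E\,\cE(t)\leq e^{-\kappa t}\cE(0)$. This gives the first bound in \eqref{coupling}, and also $\E\int_0^\infty\|\varphi\|_U^2\,dt\leq c\,\delta^2$.

Next, switch the control off when $\int_0^\cdot\|\varphi\|_U^2\,ds$ reaches $n$, and call $\tilde z_n$ the resulting solution. By Girsanov's theorem and uniqueness in law, $\tilde z_n(t)$ has the law $\mathcal L(z'(t))$ under a probability $\mathbb Q_n$ such that $\Ent(\mathbb P|\mathbb Q_n)\leq\frac12\E\int_0^t\|\varphi\|_U^2\,ds$. Relative entropy decreases under measurable maps and is lower semicontinuous. Letting $n\to\infty$, we get the second bound. In particular, $\tilde z(t)\in\cH_1$ almost surely.

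\step2 For all $z,z'\in\cH_1$ and $t\geq0$,
\begin{equation}\label{harris}
|P_t\Phi(z)-P_t\Phi(z')|\leq c\,e^{-\omega t}\,\|\Phi\|_{(\mu)}\,S^{1/2}.
\end{equation}
\pstep2 We repeat the proof of the weak Harris theorem of \cite{HMS}, to check that the constants do not depend on $\mu$. Let $\mathsf d(z,z')=1\wedge(4C_1\delta)$. We glue the law of $(z(T),\tilde z(T))$ with a maximal coupling of $\mathcal L(\tilde z(T))$ and $\mathcal L(z'(T))$. By \eqref{info} and \eqref{coupling}, this gives a coupling $(Y,Y')$ of $\mathcal L(z(T))$ and $\mathcal L(z'(T))$ such that
\[\E\,\mathsf d(Y,Y')\leq4C_1^2\,e^{-\kappa T/2}\,\delta+\min\big\{C_1\delta,\ 1-\tfrac12e^{-C_1^2\delta^2}\big\}.\]
On the set $\{S\leq8C_0\}$ we have $\delta\leq\bar\delta$, for a constant $\bar\delta$. Let $\epsilon_0=\frac14e^{-C_1^2\bar\delta^2}$. We fix $T\geq T_0$ so large that
\[\E\,\mathsf d(Y,Y')\leq(1-\epsilon_0)\,\mathsf d(z,z')\qquad\text{if }\ \mathsf d(z,z')<1\ \text{ or }\ S\leq8C_0.\]
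Let $\varepsilon=\epsilon_0/(2C_0)$. By \eqref{drift}, the expectation of $1+\varepsilon V(Y)+\varepsilon V(Y')$ is always at most $(1+\epsilon_0)(1+\varepsilon S)$. If $S>8C_0$, it is at most
\[1+\frac{\varepsilon S}2\leq\frac{1+2\epsilon_0}{1+4\epsilon_0}\,(1+\varepsilon S).\]
Set $\hat{\mathsf d}=\big(\mathsf d\,(1+\varepsilon S)\big)^{1/2}$. In all cases the Cauchy-Schwarz inequality gives $\E\,\hat{\mathsf d}(Y,Y')\leq\vartheta\,\hat{\mathsf d}(z,z')$, where $\vartheta<1$ depends only on $\epsilon_0$.

Thus $P_T$ contracts the seminorm $\sup|\Phi(z)-\Phi(z')|/\hat{\mathsf d}(z,z')$ by the factor $\vartheta$. For $s\leq T$, this seminorm of $P_s\Phi$ is at most $c\,\|\Phi\|_{(\mu)}$, by \eqref{lip}. Iterating, we obtain \eqref{harris}.

\step3 Condition (C) holds for $\mu\in(0,1]$, with $m=1$.
\pstep3 By \eqref{harris}, it is enough to consider $\delta\leq1$. Let $\Psi$ be bounded and Lipschitz. We compare both $P_t\Psi(z)$ and $P_t\Psi(z')$ with $\E\,\Psi(\tilde z(t))$. We use \eqref{coupling}, the second bound in \eqref{info}, and the inequality
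\[\E\,\Psi^2(\tilde z(t))\leq2P_t\Psi^2(z)+2C_1^2e^{-\kappa t}[\Psi]_\mu^2.\]
The result is
\begin{equation}\label{asf}
|P_t\Psi(z)-P_t\Psi(z')|\leq c\,\delta\,\Big(e^{-\kappa t/2}[\Psi]_\mu+\big(P_t\Psi^2(z)+P_t\Psi^2(z')\big)^{1/2}\Big).
\end{equation}
In particular, $\|P_t\Phi\|_{(\mu)}\leq c\,\|\Phi\|_{(\mu)}$ for all $t$. Now take $\Psi=P_t\Phi-P_t\Phi(0)$. By \eqref{harris}, $|\Psi|\leq c\,e^{-\omega t}\|\Phi\|_{(\mu)}V^{1/2}$. Inserting this in \eqref{asf} and using \eqref{lyap}, we get (C) at time $2t$.

\medskip
It remains to treat $\mu=0$. For $y,y'\in H^1$, we apply Step 3 to a function of $\eta$ alone, with the data $(g^{-1}(y),y)$ and $(g^{-1}(y'),y')$. We then let $\mu\to0$, using \eqref{finite}. Finally, we pass to $y,y'\in H$ by approximation, using \eqref{lip}.

\subsection{Proof of Theorem \ref{mix}}

By \eqref{lip}, the semigroup is Feller on $\cH$ (on $H^{-1}$, if $\mu=0$), and the sublevel sets of $V_\mu$ are compact in that space. By \eqref{lyap}, the Krylov-Bogoliubov averages started from zero have a limit point $\nu_\mu$. It is invariant, and
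\begin{equation}\label{mom}
\int V_\mu^m\,d\nu_\mu\leq c_m,\qquad m\geq1.
\end{equation}
In particular, $\nu_\mu(X_\mu)=1$. We integrate (C) with respect to $\nu_\mu(dz')$ and use $|z-z'|_\mu\leq c\,(V_\mu(z)+V_\mu(z'))$. This gives the estimate of the theorem, with $m+1$ in place of $m$.

Let $\nu$ be another invariant probability measure on $X_\mu$. By dominated convergence,
\[\int\Phi\,d\nu=\lim_{t\to\infty}\int P_t^\mu\Phi\,d\nu=\int\Phi\,d\nu_\mu\]
whenever $\|\Phi\|_{(\mu)}<\infty$. These functions determine the Borel measures on $X_\mu$, so $\nu=\nu_\mu$.\qed

\subsection{Proof of Theorem \ref{SK}}

As in \cite{HMS} and \cite{CGH}, we combine a finite-time error bound with the contraction of the limiting equation. Let $(u_\mu,\eta_\mu)$ start from $z\in\cH_1$, and let $y\in H$. With $m$ as in (C), put
\[\epsilon=\big(\sqrt\mu+\|\eta_\mu(0)-y\|_{-1}\big)\big(V_\mu(z)+V_0(y)\big)^{m+1}.\]
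The case $t=0$ is covered by \eqref{finite}. So we fix $t>0$, and we let $n=\lceil t\rceil$ and $t_j=j\wedge t$. Set $\rho_0=\rho^y$. For $1\leq j\leq n$, let $\rho_j$ be the solution of the limiting equation which starts from $\eta_\mu(t_j)$ at time $t_j$ and is driven by the same noise. By Lemma \ref{bounds}, the Markov property and the Cauchy-Schwarz inequality,
\begin{equation}\label{local}
\E\Big[\|\rho_j(t_j)-\rho_{j-1}(t_j)\|_{-1}\,\big(V_0(\rho_j(t_j))+V_0(\rho_{j-1}(t_j))\big)^m\Big]\leq c\,\epsilon.
\end{equation}
For the same reasons,
\begin{equation}\label{last}
\E\,\|u_\mu-g^{-1}(\rho_n)\|_{L^2(t,t+1;H)}\leq c\,\epsilon.
\end{equation}

Given $\Psi$, define $\Phi(y')=\E\,\Psi(u^{y'})$. By \eqref{lip}, $\|\Phi\|_{(0)}\leq c$. We condition on $\mathcal F_{t_j}$ and use (C) with $\mu=0$, together with \eqref{local}. This gives
\[|\E\,\Phi(\rho_n(t))-\E\,\Phi(\rho_0(t))|\leq\sum_{j=1}^n|\E\,\Phi(\rho_j(t))-\E\,\Phi(\rho_{j-1}(t))|\leq c\,\epsilon\sum_{j=1}^ne^{-\omega(t-t_j)}\leq c\,\epsilon.\]
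By \eqref{last} and the Markov property at time $t$, we conclude that
\begin{equation}\label{gen}
\big|\E\,\Psi(u_\mu(t+\cdot))-P_t^0\Phi(y)\big|\leq c\,\epsilon,\qquad\text{where }\ P_t^0\Phi(y)=\E\,\Psi(u^y(t+\cdot)).
\end{equation}
For $z=(u_0,g(u_0)+\mu v_0)$ and $y=g(u_0)$ we have $\epsilon\leq C\sqrt\mu$, and \eqref{weakSK} follows.

Under Hypothesis \ref{H4}, we use Proposition \ref{para} in place of (C) in the same sum, and we get $\E\,\|\rho_n(t)-\rho_0(t)\|_{-1}\leq c\,\epsilon$. The pathwise form of \eqref{lip} on $[t,t+1]$, together with \eqref{last}, then gives \eqref{strongSK}.

Finally, take $\Psi(u)=\int_0^1\phi(u(s))\,ds$ and $y=\eta_\mu(0)$ in \eqref{gen}, and integrate with respect to $\nu_\mu(dz)$. By invariance and \eqref{mom},
\[\Big|\int\phi(u)\,d\nu_\mu-\int P_t^0\Phi(\eta)\,d\nu_\mu\Big|\leq c\sqrt\mu.\]
As $t\to\infty$, the second integral converges to $\int\Phi\,d\nu_0=\int\phi(u)\,d\nu_0$, by Theorem \ref{mix}. This proves \eqref{statSK}.\qed

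\appendix

\section{An observability inequality for nonnegative solutions}\label{app}

The following lemma is of the same nature as the global Harnack inequalities for the Dirichlet problem in \cite{HPS}. We derive it from the interior inequality.

\begin{Lemma}\label{obs}
Let $h\in H$ be nonnegative and not zero. There is $K_h>0$, depending only on $h$, $\cO$, $\gamma_0$, $\gamma_1$ and $L$, with the following property. Let $(a,b)$ be a smooth admissible pair, and let $\phi\in C^\infty([0,1]\times\overline\cO)$ be a nonnegative solution of
\[a\,\partial_t\phi=\Delta\phi+b\phi,\qquad\phi|_{\partial\cO}=0.\]
Then
\[\|\phi(1)\|_1\leq K_h\int_0^1\ip h{\phi(t)}\,dt.\]
\end{Lemma}

\begin{proof}
We use the Harnack inequality of Krylov and Safonov \cite{KS} in the following form. If $B(x,2r)\subset\cO$, $4r^2\leq t\leq1-r^2$ and $|x'-x|\leq r$, then
\begin{equation}\label{KS1}
\phi(t,x)\leq c\,\phi(t+r^2,x'),
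\end{equation}
where $c$ depends only on $d$, $\gamma_0$, $\gamma_1$ and $L$. (Multiplying $\phi$ by $e^{-Lt/\gamma_0}$ makes the zero-order coefficient nonpositive.) Since $\cO$ is connected, chaining gives, for every compact set $\mathcal K\subset\cO$,
\begin{equation}\label{KS2}
\sup_{[1/4,5/8]\times\mathcal K}\phi\leq c_{\mathcal K}\inf_{[3/4,1]\times\mathcal K}\phi.
\end{equation}

By homogeneity, it suffices to bound $\|\phi(1)\|_1$ when $\int_0^1\ip h\phi\,dt\leq1$. Let $\mathfrak d(x)=\operatorname{dist}(x,\partial\cO)$. We choose $\delta_0<1/4$ so small that the inner normal segments of length $2\delta_0$ realize the distance to the boundary, and that $\int_{\mathcal K}h\,dx>0$ for $\mathcal K=\{\mathfrak d\geq\delta_0\}$. Then \eqref{KS2} shows that $\phi\leq c$ on $[1/4,5/8]\times\mathcal K$.

Let $t\in[1/4,1/2]$ and $\mathfrak d(x)<\delta_0$. We move from $x$ along the inner normal and apply \eqref{KS1} repeatedly, with $r$ equal to half the current distance to the boundary. Each step multiplies that distance by $3/2$. So we reach $\mathcal K$ in at most $1+\log_{3/2}(\delta_0/\mathfrak d(x))$ steps, and the total time is less than $\delta_0^2<1/8$. Hence there is $p>0$ such that
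\[\phi(t,x)\leq c\,\mathfrak d(x)^{-p},\qquad t\in[1/4,1/2],\quad x\in\cO.\]
Set $Y(t)=\|\phi(t)\|_1^2$. For $t\in[1/4,1/2]$, the inequalities of H\"older and Hardy give
\[\|\phi(t)\|^2\leq c\int_\cO(\phi/\mathfrak d)^{2p/(1+p)}\,dx\leq c\,Y(t)^{p/(1+p)}.\]
Since $Y^2\leq\|\phi\|^2\|\Delta\phi\|^2$, it follows that $\|\Delta\phi\|^2\geq c^{-1}Y^{1+1/(1+p)}$ on this interval.

On the whole of $[0,1]$ we have
\[Y'=-2\int_\cO\frac{\Delta\phi\,(\Delta\phi+b\phi)}a\,dx\leq-\frac1{\gamma_1}\|\Delta\phi\|^2+c\,Y.\]
Thus $Y'\leq-c^{-1}Y^{1+1/(1+p)}+c\,Y$ on $[1/4,1/2]$. This bounds $Y(1/2)$ independently of $Y(1/4)$. Since $Y'\leq c\,Y$ on $[1/2,1]$, we conclude that $Y(1)\leq c$.
\end{proof}

\end{document}
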